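\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\DeclareSymbolFont{cyr}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyr}{"58}

\numberwithin{equation}{subsection}
\newtheorem{mainThm}{Theorem}
\newtheorem{IntroConj}{Conjecture}
\newtheorem{Lem}[subsubsection]{Lemma}
\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{Conj}[subsubsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[subsubsection]{Definition}
\newtheorem{Rem}[subsubsection]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\af}{\mathbb{A}_f}
\newcommand{\afp}{\mathbb{A}_f^p}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
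\newcommand{\tH}{\widetilde{\mathsf{H}}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Sht}{Sht}
\DeclareMathOperator{\Isoc}{Isoc}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\newcommand{\Igs}{\operatorname{Igs}^{\circ}}

\begin{document}

\title[Exotic isomorphisms of Igusa stacks]{Exotic isomorphisms of Igusa stacks by lifting to characteristic zero}
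\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of van Hoften and Sempliner that identifies open parts of the Igusa stacks of two Shimura data whose groups are pure inner forms. For data of Hodge type both are closed subsheaves of a single v-sheaf, and we compare them one geometric point at a time by lifting abelian varieties to characteristic zero. In type $A$ the proof needs no hypothesis at $p$. In types $B$ and $C$ it assumes the same conjecture of Xiao--Zhu as the original theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Shimura varieties attached to inner forms of one group tend to share parts of their geometry in characteristic $p$. Examples due to Serre, Ribet, Helm \cite{Helm} and Tian--Xiao \cite{TX} were organised by Xiao--Zhu \cite{XZ} into a conjecture on exotic Hecke correspondences. They proved it for unramified data of PEL type, and van den Hove \cite{vdH} treats some ramified cases. For Hilbert modular varieties the same phenomenon gives isomorphisms of Igusa varieties, found by Caraiani--Tamiozzo \cite{CT}, and open immersions of Igusa stacks, found by Jiang \cite{Jiang}.

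Van Hoften and Sempliner conjecture that Igusa stacks can be compared in this way in general. Their main result \cite[Theorem 2]{vHS} proves this for three families of groups, and supplies the geometric input for their Jacquet--Langlands correspondence. The purpose of this paper is to give a simpler proof of that theorem.

\subsection{The conjecture}
Fix a prime $p$ and an isomorphism $\CC\simeq\overline{\Q}_p$, and let $\Gamma_p$ be the absolute Galois group of $\qp$. All Shimura data satisfy Milne's axioms SV1--SV3 and SV5. For a Shimura datum $(\sG,\sX)$ we write $G=\sG_{\qp}$, we write $\mu$ for the class of Hodge cocharacters, and we write $\Bun_{G,-\mu}\subset\Bun_G$ for the open substack given by $B(G,-\mu)$. If the datum is of abelian type, then $\Igs(\sG,\sX)\to\Bun_{G,-\mu}$ denotes the Igusa stack of the good reduction locus, with infinite level away from $p$, as constructed in \cite{Zhang,DvHKZ1,Kim,DvHKZ2}. It is a v-stack over $\mathbb F_p$.

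\subsubsection{}
Let $\sP$ be a right $\sG$-torsor over $\Q$ and let $\sG'=\Aut_{\sG}(\sP)$. The functor $W\mapsto W'=\sP\times^{\sG}W$ is a tensor equivalence from representations of $\sG$ to representations of $\sG'$. We use it to identify $\Bun_G$ with $\Bun_{G'}$; this is the isomorphism $\beta_P$ of \cite{vHS}. It preserves Newton points and translates Kottwitz invariants. Given a Shimura datum $\sX'$ for $\sG'$ with Hodge cocharacter $\mu'$, put
\[
U=\Bun_{G,-\mu}\cap\Bun_{G',-\mu'}.
\]
A subscript $U$ denotes restriction to this open substack.

\begin{Def}
The pair $(\sP,\sX')$ is a \emph{twist} of $(\sG,\sX)$ if the following hold.
\begin{enumerate}[(T1)]
\item The torsor $\sP$ is trivial over $\Q_\ell$ for every prime $\ell\neq p$.
\item The classes of $\sX$ and $\sX'$ in $B(\R,\sG)\simeq B(\R,\sG')$ agree; see Section \ref{Sub:Arch}.
\item The stack $U$ is nonempty. Equivalently, $\kappa(\sP_{\qp})=\mu'-\mu$ in $\pi_1(G)_{\Gamma_p}$.
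\end{enumerate}
\end{Def}

This relation between $(\sG,\sX)$ and $(\sG',\sX')$ is symmetric. We choose a point of $\sP(\afp)$ and use it to identify $\sG(\afp)$ with $\sG'(\afp)$ and $W\otimes\afp$ with $W'\otimes\afp$.

\begin{IntroConj}[{\cite[Conjecture 1]{vHS}}]\label{Conj:Main}
Let $(\sG,\sX)$ be of abelian type with $\Sha^1(\Q,\sG)=0$. For every twist $(\sP,\sX')$ there is a $\underline{\sG(\afp)}$-equivariant isomorphism
\[
\Igs(\sG,\sX)_U\simeq\Igs(\sG',\sX')_U
\]
of v-stacks over $U$.
\end{IntroConj}

We call such an isomorphism \emph{exotic}. Condition (T3) only excludes the case in which both sides are empty. The choice of point of $\sP(\afp)$ does not matter, since a change is absorbed by a Hecke translation.

\subsection{Main result}

\begin{mainThm}\label{Thm:Main}
Conjecture \ref{Conj:Main} is true in each of the following cases.
\begin{itemize}[leftmargin=3.5em]
\item[(A)] The datum $(\sG,\sX)$ is of PEL type $A_{2m+1}$.
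\item[(BC)] We have $\sG=\Res_{F/\Q}\sJ$, where $F$ is totally real and $\sJ$ is either the special orthogonal group of a quadratic space of odd dimension or an inner form of $\operatorname{PGSp}_{2g}$; the group $G$ splits over an unramified extension of $\qp$; and Conjecture \ref{Conj:XZ} of Xiao--Zhu holds.
\end{itemize}
\end{mainThm}

\begin{Rem}
Theorem \ref{Thm:Main} contains \cite[Theorem 2]{vHS}. In case (BC) the hypotheses are the same, including the conjecture of Xiao--Zhu, which we do not prove. In case (A) it is assumed there, in addition, that $p>2$ and that $G$ splits over an unramified extension.
\end{Rem}

\subsection{The proof of Theorem \ref{Thm:Main}}
The proof in \cite{vHS} starts from exotic Hecke correspondences on special fibers. To pass to Igusa stacks, it establishes a rigidity theorem \cite[Theorem 4]{vHS} that recovers an Igusa stack from its perfect reduction, by means of prismatic $F$-crystals. It then shows that the correspondences are functorial and equivariant for Deligne's group $\mathcal A(\sG)$, and finishes by taking homotopy fixed points for a Galois group. None of these steps is needed here.

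\subsubsection{}
Suppose that both data are of Hodge type for the same representation. The two Igusa stacks are then closed subsheaves $\cI$ and $\cI'$ of one v-sheaf $\cM$, built from the Siegel Igusa stack. It therefore suffices to show that they have the same geometric points. Whether a point of $\cM$ lies in $\cI$ can be read off from any lift to characteristic zero, where it is a question about Hodge structures.

For PEL data we lift the endomorphisms and apply the Hasse principle. For unramified data the equality $\cI=\cI'$ follows from the conjecture of Xiao--Zhu, applied to a valuation ring. The equality descends along a totally real field extension, again by the Hasse principle. Finally, the Igusa stacks of abelian type that concern us are quotients of $\cI\times\underline{\sG(\afp)}$ by two closed equivalence relations. On geometric points both relations have the same description in terms of quasi-isogenies, so they are equal.

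\subsubsection{}
Several ideas come from earlier work. The plan of passing to a cover of Hodge type and enlarging the totally real field is that of \cite{vHS}, and $\cI\cap\cI'$ is the correspondence of \cite[\S4.1]{vHS}. Proposition \ref{Prop:TotallyReal} is an elementary substitute for the fixed point theorem of \cite{vHS2}. Kim \cite{Kim} studies the Igusa stack of a subdatum through that of the ambient datum. Comparing unitary Igusa stacks through Zhang's moduli description \cite{Zhang} is the method of Jiang \cite[\S2]{Jiang} in the Hilbert case; its analogue on special fibers is \cite[Proposition 7.3.9]{XZ}. The covers in Section \ref{Sub:BC} are those of Deligne \cite{DeligneTravaux,DeligneCorvallis}. No result of \cite{vHS} or \cite{vHS2} is used in the proofs.

\section{Preliminaries}
In Sections \ref{Sub:Arch} and \ref{Sub:Twists} we show that twists are governed by their Hodge cocharacters. Section \ref{Sub:Igusa} lists the facts about Igusa stacks that we use, and Section \ref{Sub:XZ} states the conjecture of Xiao--Zhu.

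\subsection{Archimedean preliminaries}\label{Sub:Arch}
We make condition (T2), which is \cite[Assumption 2.7.2]{vHS}, explicit. The point of view is that of Sempliner--Taylor \cite{ST}.

\subsubsection{}\label{subsub:Real}
Let $P$ be a $\sG_\R$-torsor and let $h\colon\mathbb S\to\Aut(P)$ be a homomorphism whose restriction $w$ to $\gm$ is central. The map $j(x)=h(i)\bar x$ on $P(\CC)$ satisfies $j(xg)=j(x)\bar g$ and $j^2=w(-1)$. Isomorphism classes of triples with these properties form the basic part of $B(\R,\sG)$. We put $b(P,h)=(P_\CC,w,j)$. Condition (T2) says that
\[
b(\sP_\R,h')\simeq b(\sG_\R,h)\qquad\text{for }h\in\sX,\ h'\in\sX'.
\]
(Using $\mu_h(-1)=h(i)w(i)$ in place of $h(i)$ gives the same condition.)

Let $b=(P_\CC,w,j)$ be such a triple and let $G_b$ be its automorphism group, a real form of $\sG_\CC$. For any $h'\colon\mathbb S\to G_b$ that restricts to $w$, the antilinear involution $h'(i)^{-1}j$ descends $P_\CC$ to a real torsor on which $h'$ acts. This inverts the construction above. So pairs $(P,h')$ with $b(P,h')\simeq b$ are classified by the $G_b(\R)$-conjugacy classes of such homomorphisms $h'$.

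\begin{Lem}\label{Lem:Real}
Suppose that $(\sP,\sX')$ satisfies \textup{(T2)}.
\begin{enumerate}
\item The isomorphism class of $(\sP_\R,\sX')$ is determined by $\mu'$.
\item Let $\sG\to\GSp(V,\psi)$ be a representation such that $\sX$ gives $V$ a Hodge structure of weight $-1$ polarized by $\pm\psi$. Then $\sX'$ gives $V'$ a Hodge structure of weight $-1$ polarized by $\pm\psi'$.
\end{enumerate}
\end{Lem}

Here the twisted form $\psi'$ takes values in a line, which we identify with $\Q$.

\begin{proof}
Let $b=b(\sG_\R,h)$. By SV2 the group $G_b(\R)$ is compact modulo center. Hence the maximal tori of $G_b$ are conjugate under $G_b(\R)$, and their absolute Weyl groups are represented by real points. It follows that $h'\colon\mathbb S\to G_b$ is determined up to $G_b(\R)$-conjugacy by the geometric conjugacy class of $\mu_{h'}$. This proves (1).

For (2), the weight depends only on $b$. So does the Hermitian form $\psi(v,h(i)\bar v)=\psi(v,jv)$ on $V_\CC$, up to a real scalar, because $h(i)$ has multiplier $1$. The form $\pm\psi$ is a polarization exactly when this Hermitian form is definite.
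\end{proof}

\subsection{Twists with a given cocharacter}\label{Sub:Twists}
We use the following results of Kottwitz on a connected reductive group $\sN$ over $\Q$. There is a bijection from $H^1(\qp,\sN)$ to the torsion subgroup of $\pi_1(\sN)_{\Gamma_p}$. A family of local classes, almost all trivial, comes from $H^1(\Q,\sN)$ if its invariants sum to zero in the global coinvariants of $\pi_1(\sN)$ \cite[Theorem 1.2, Proposition 2.6]{Ko86}. The set $\Sha^1(\Q,\sN)$ does not change under inner twisting, and equals $\Sha^1(\Q,\sN^{\mathrm{ab}})$ if $\sN^{\mathrm{der}}$ is simply connected \cite[\S4]{Ko84}.

\begin{Lem}\label{Lem:Twists}
Let $(\sG,\sX)$ be a Shimura datum. Let $\mu'$ be a conjugacy class of minuscule cocharacters that is nontrivial on each $\Q$-simple factor of $\sG^{\mathrm{ad}}$.
\begin{enumerate}
\item If $\Sha^1(\Q,\sG)=0$, then up to isomorphism there is at most one twist with Hodge cocharacter $\mu'$.
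\item Let $\sG^{\mathrm{der}}\subset\sN\subset\sG$ be a connected subgroup with $\sN^{\mathrm{ab}}(\R)$ compact. Suppose that $\mu$ and $\mu'$ agree in $\sG/\sN$ and that $\mu'-\mu$ is torsion in $\pi_1(\sN)_{\Gamma_p}$. Then there is a twist with Hodge cocharacter $\mu'$ whose torsor is induced from $\sN$.
\end{enumerate}
\end{Lem}

\begin{proof}
Conditions (T1) and (T3) determine $\sP$ at the finite places, and Lemma \ref{Lem:Real} determines $(\sP_\R,\sX')$. Since $\Sha^1(\Q,\sG')=0$ and $\sX'$ is stable under $\sG'(\R)$, this proves (1).

For (2), let $h\in\sX$ and $b=b(\sG_\R,h)$. Choose a maximal torus $T\subset G_b$ through which $h$ factors. It commutes with $h(i)$, so it is also a torus of $\sG_\R$, and $T\cap\sN_\R$ is anisotropic. Represent $\mu'$ by $\mu_h+\lambda$ with $\lambda\in X_*(T\cap\sN_\R)$, and put $h'(z)=h(z)\lambda(z/\bar z)$. Section \ref{subsub:Real} gives a pair $(P,h')$ with $b(P,h')=b$, and $h'$ satisfies SV1 and SV2. The torsor $P$ is induced from the $\sN_\R$-torsor with cocycle $\lambda(-1)$, whose invariant is $\lambda$.

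At $p$, take the $\sN$-torsor with invariant $\lambda$. At the other finite places take the trivial one. Complex conjugation negates $\lambda$, so $2\lambda$ vanishes in the global coinvariants. These local torsors therefore come from an $\sN$-torsor over $\Q$, which together with $h'$ gives the required twist.
\end{proof}

\subsection{Recollections on Igusa stacks}\label{Sub:Igusa}

\subsubsection{}\label{subsub:Points}
A \emph{point} of a v-stack is a $\operatorname{Spa}(C,\cO_C)$-point, where $C$ is an algebraically closed perfectoid field of characteristic $p$. We enlarge $C$ whenever convenient. We write $\varpi$ for a pseudo-uniformizer and $X_C$ for the Fargues--Fontaine curve.

Closed immersions can be detected v-locally on the target, and a quasicompact map of small v-stacks that is surjective on topological spaces is a v-cover \cite[Proposition 10.11, Lemma 12.11]{Scholze}. Two closed substacks with the same points are equal. Indeed, over a totally disconnected base each is determined by its image, and this image is stable under specialization and generalization.

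\subsubsection{}
For $(\sG,\sX)$ of abelian type, let $\Sh(\sG)$ be the Shimura variety at infinite level over $\overline\Q$. By SV5 its complex points are $\sG(\Q)\backslash\sX\times\sG(\af)$. Let $\Sh^\circ(\sG)$ be the diamond of its good reduction locus over $\CC_p$. We also take the Schubert cell $\Gr_{G,-\mu}$ over $\CC_p$. A point of $\Gr_{G,-\mu}$ above a bundle $\cE$ consists of an untilt $C^\sharp$ over $\CC_p$, defining $\infty\in X_C$, and a modification $t\colon\cE_{\mathrm{triv}}\dashrightarrow\cE$ at $\infty$ of type $-\mu$.

We use the following general facts. Numbered references to \cite{DvHKZ1} follow the version cited in \cite{vHS}.

\begin{enumerate}[(F1)]
\item The map $\Gr_{G,-\mu}\to\Bun_{G,-\mu}$ is a v-cover, and
\[
\Sh^\circ(\sG)=\Igs(\sG,\sX)\times_{\Bun_G}\Gr_{G,-\mu}.
\]
The group $\sG(\afp)$ acts on the first factor, and $g\in G(\qp)$ acts by $t\mapsto tg$. See \cite[Corollary 6.4.2]{DvHKZ1} and \cite[Theorem I]{DvHKZ2}. In particular $\Igs(\sG,\sX)\to\Bun_G$ is $0$-truncated and separated.

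\item This diagram is functorial in the Shimura datum \cite[Theorem B]{Kim}.

\item The diamond $\Sh^\circ(\sG)$ is quasicompact and quasiseparated. Under a Hodge embedding, or a morphism that is an isomorphism on adjoint groups, the good reduction locus of the source is the preimage of that of the target. See \cite[\S5]{IM} and \cite[\S4.1]{DvHKZ2}.

\item Let $\sS=\GSp(V,\psi)$, with its Siegel datum. A point of $\Igs(\sS)$ is a polarized abelian scheme $A$ over $\cO_C/\varpi$ with a similitude $\eta\colon V\otimes\afp\simeq V^pA$, up to quasi-isogenies respecting $\eta$. Its image in $\Bun_S$ is the vector bundle $\cE(A)$ of the covariant Dieudonn\'e module, with its pairing.

A point of $\Sh^\circ(\sS)$ is a polarized abelian scheme $\tilde A$ over $\cO_{C^\sharp}$, up to isogeny, with a similitude $\tilde\eta\colon V\otimes\af\simeq V^p\tilde A\times V_p\tilde A$. Its image in $\Igs(\sS)$ is its reduction. Its modification $t$ is given, via $\tilde\eta_p$, by the exact sequence
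\begin{equation}\label{Eq:SW}
0\to V_p\tilde A\otimes\cO_{X_C}\to\cE(A)\to i_{\infty*}\Lie\tilde A_{C^\sharp}\to0,
\end{equation}
in which the surjection is the quotient of the fiber at $\infty$ by the Hodge filtration. See \cite[\S8]{Zhang} and \cite[Proposition 5.1.6]{SW}.
\end{enumerate}

\begin{Lem}\label{Lem:Lifting}
Let $\tilde A_1,\tilde A_2$ be abelian schemes over $\cO_{C^\sharp}$ with reductions $A_1,A_2$. An element $f\in\operatorname{Hom}(A_1,A_2)_\Q$ lifts to $\operatorname{Hom}(\tilde A_1,\tilde A_2)_\Q$ if and only if $\cE(f)$ maps $V_p\tilde A_1$ into $V_p\tilde A_2$. The lift is unique, and acts on $V_p$ by $\cE(f)$.
\end{Lem}

\begin{proof}
By \eqref{Eq:SW}, which is functorial, the condition says that $f$ preserves the Hodge filtrations. The lemma follows from the theorems of Serre--Tate and Grothendieck--Messing.
\end{proof}

\subsubsection{}\label{subsub:Lefschetz}
Finitely many points of $\Sh(\sG)(C^\sharp)$ are always defined over a countable algebraically closed subfield, which embeds into $\CC$ over $\overline\Q$. Homomorphisms of abelian varieties do not change under extension of algebraically closed fields. We will therefore treat such points as complex points when we ask whether they lie on a Shimura subvariety, whether they are equal, or whether they are related by an isogeny.

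\subsection{Exotic Hecke correspondences}\label{Sub:XZ}
Let $(\sH,\sY)$ be a Shimura datum with a Hodge embedding $\sH\subset\sS=\GSp(V,\psi)$, so that $\mu$ has weights $0$ and $1$ on $V$.

\begin{Def}
A twist $(\sP,\sY')$ of $(\sH,\sY)$ is a \emph{Hodge twist} if $\mu'$ also has weights $0$ and $1$ on $V$.
\end{Def}

In this case $\sH'\subset\GSp(V',\psi')$ is a Hodge embedding, by Lemma \ref{Lem:Real}(2).

\subsubsection{}\label{subsub:Integral}
Let $\mathcal H$ be a reductive model of $H$ over $\mathbb Z_p$. Call it \emph{adapted} if $\mathcal H(\breve{\mathbb Z}_p)$ is the stabilizer of $\Lambda\otimes\breve{\mathbb Z}_p$ for a self-dual lattice $\Lambda\subset V_{\qp}$. For such a model, let $\mathscr S$ be the perfect special fiber of the integral canonical model, with infinite level away from $p$.

A point $y$ of $\mathscr S$ over a perfect ring carries an abelian scheme $A_y$, a level structure $\eta_y$, and an object of the stack $\Sht_{\mathcal H,\mu}$ of Witt vector shtukas. The $H$-isocrystal $\mathbb L_y$ of this shtuka, evaluated on $V$, is the rational Dieudonn\'e module of $A_y$. We need one more fact.

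\begin{enumerate}[(F1),start=5]
\item Every $y\in\mathscr S(\cO_C)$ defines a point of $\Igs(\sH,\sY)$. Its image in $\Igs(\sS)$ is the reduction of $(A_y,\eta_y)$, and its $H$-bundle is the one attached to $\mathbb L_y$ \cite[\S5]{DvHKZ1}. Conversely, let $b\in H(\breve{\Q}_p)$. Every point of $\Igs(\sH,\sY)$ with bundle $\cE_b$ comes from some $y$ for which $\mathbb L_y$ is the constant isocrystal $b$.
\end{enumerate}

The converse holds because the fiber of the Igusa stack over $b$ has the same canonical compactification, and hence the same points, as the perfect Igusa variety. This description of the fibers of the Hodge--Tate period map is in \cite[\S4.4]{DvHKZ1} and goes back to \cite{CS}.

\subsubsection{}
Suppose that we have a Hodge twist and adapted models $\mathcal H$ and $\mathcal H'$. For a perfect ring $R$, let $\Corr(R)$ be the set of triples $(y,y',f)$ with $y\in\mathscr S(R)$, $y'\in\mathscr S'(R)$ and $f$ a quasi-isogeny from $A_y$ to $A_{y'}$. We require that $f$ carries $\eta_y$ to $\eta_{y'}$ and that its action on Dieudonn\'e modules comes from an isomorphism $\mathbb L_y\simeq\mathbb L_{y'}$. The following is the hypothesis of \cite[Theorem 2]{vHS}, stated in \cite[\S4.4]{vHS}.

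\begin{Conj}[Xiao--Zhu]\label{Conj:XZ}
If $\Sha^1(\Q,\sH)=0$ and $\sP_{\qp}$ is trivial, then the natural maps
\[
\Corr\to\mathscr S\times_{\Isoc_H}\Sht_{\mathcal H',\mu'},\qquad
\Corr\to\Sht_{\mathcal H,\mu}\times_{\Isoc_H}\mathscr S'
\]
are isomorphisms.
\end{Conj}

\section{Igusa stacks of Hodge type}
Throughout this section $\sH\subset\sS=\GSp(V,\psi)$ is a Hodge embedding of $(\sH,\sY)$, and $(\sP,\sY')$ is a Hodge twist. In Section \ref{Sub:Ambient} we place the two Igusa stacks in one v-sheaf. The remaining subsections give three criteria for them to coincide.

\subsection{A common ambient space}\label{Sub:Ambient}
Consider the v-sheaf
\[
\cM=\Igs(\sS)\times_{\Bun_S}U,\qquad U\subset\Bun_H.
\]
Its points are triples $x=(A,\eta,\cE)$, where $(A,\eta)$ is as in (F4) and $\cE\in U$ is an $H$-bundle with a similitude $\cE(V)\simeq\cE(A)$. These data involve $\sH$ and $V$ only through $V\otimes\afp$ and the tensor category of representations of $H$. Hence $\sH'$ gives the same v-sheaf. Formally, $V'$ is similar to $V$ over $\Q$, and the chosen point of $\sP(\afp)$ then acts on $\Igs(\sS)$ as a Hecke translation.

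By (F2) we obtain maps over $U$
\[
\cI:=\Igs(\sH,\sY)_U\longrightarrow\cM\longleftarrow\Igs(\sH',\sY')_U=:\cI',
\]
which are equivariant for $\underline{\sH(\afp)}$. Let $x=(A,\eta,\cE)$ be a point of $\cM$. Any point $t$ of $\Gr_{H,-\mu}$ above $\cE$ defines a point $(\tilde A,\tilde\eta)$ of $\Sh^\circ(\sS)$, by (F1). We call it a \emph{$\mu$-lift} of $x$. Every point has $\mu$-lifts and $\mu'$-lifts.

\begin{Lem}\label{Lem:Closed}
The map $\cI\to\cM$ is a closed immersion. A point of $\cM$ lies in $\cI$ if and only if one, or equivalently every, $\mu$-lift lies in $\Sh(\sH)$. The same holds for $\cI'$.
\end{Lem}

\begin{proof}
After pullback along the v-cover of (F1), the map is the restriction to $U$ of
\[
\Sh^\circ(\sH)\to\Sh^\circ(\sS)\times_{\Gr_{S,-\mu}}\Gr_{H,-\mu}\subset\Sh^\circ(\sS).
\]
The map $\Sh(\sH)\to\Sh(\sS)$ is a limit of closed immersions at finite level \cite[Proposition 1.15]{DeligneTravaux}. We conclude by (F3).
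\end{proof}

By Section \ref{subsub:Points}, the subsheaves $\cI$ and $\cI'$ are equal as soon as they have the same points, and \emph{an equality $\cI=\cI'$ is an exotic isomorphism}. The hypotheses of the propositions below are symmetric, so in each of them we prove only one inclusion. We recognise points of $\Sh(\sH)$ as follows.

\begin{Lem}\label{Lem:Recognition}
Let $[h,a]\in\Sh(\sS)(\CC)$. Let $\sQ\subset\sS$ be a subvariety over $\Q$ that is a torsor under right multiplication by $\sH$. Suppose that $a\in\sQ(\af)$ and that $s^{-1}hs\in\sY$ for some $s\in\sQ(\R)$. Then $[\sQ]\in\Sha^1(\Q,\sH)$, and $[h,a]$ lies in $\Sh(\sH)$ if and only if $\sQ$ is trivial.
\end{Lem}

\begin{proof}
The torsor has points everywhere locally. The point $[h,a]$ lies in $\Sh(\sH)$ if and only if some $\gamma\in\sS(\Q)$ satisfies $\gamma^{-1}a\in\sH(\af)$ and $\gamma^{-1}h\gamma\in\sY$. The first condition says that $\gamma\in\sQ(\Q)$. It gives $\gamma\in s\sH(\R)$, and so implies the second.
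\end{proof}

\subsection{The PEL case}
Let $B$ be a semisimple $\Q$-algebra with a positive involution of the second kind, and let $(V,\psi)$ be a skew-Hermitian $B$-module. Suppose that $\sH$ is its group of similitudes. Then $\sH'$ is the group of similitudes of the $B$-module $V'$.

\begin{Prop}\label{Prop:PEL}
We have $\cI=\cI'$ under either of the following assumptions.
\begin{enumerate}[(a)]
\item $\Sha^1(\Q,\sH)=0$.
\item There is a factor $B_0$ of $B$ such that the similitude group $\sT$ of $B_0V$ is a torus, the map $\Sha^1(\Q,\sH)\to\Sha^1(\Q,\sT)$ is injective, the torsor $\sP\times^{\sH}\sT$ is trivial, and $\mu$ and $\mu'$ agree in $\sT$.
\end{enumerate}
\end{Prop}

Variant (b) is used only in Lemma \ref{Lem:Shift}.

\begin{proof}
Let $x=(A,\eta,\cE)$ be a point of $\cI'$. A $\mu'$-lift lies in $\Sh(\sH')$. Hence $B$ acts on $A$ up to isogeny, and the isomorphisms $\eta$ and $\cE(V)\simeq\cE(A)$ are $B$-linear.

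Now take a $\mu$-lift $(\tilde A,\tilde\eta)$, given by a modification $t$. As $t$ is a modification of $H$-bundles, it is $B$-linear on $V$. By Lemma \ref{Lem:Lifting} the action of $B$ lifts to $\tilde A$, and $\tilde\eta$ is $B$-linear. By \eqref{Eq:SW} the isomorphism class of the $B\otimes C^\sharp$-module $\Lie\tilde A_{C^\sharp}$ depends only on the type of $t$. It is therefore the same as for the points of $\Sh(\sH)$.

Write the lift as a complex point $[h,a]$. Let $V_a$ be its first homology, that is, $V$ with $\beta\in B$ acting by $a\beta a^{-1}$. Let $\sQ\subset\sS$ be the variety of $B$-linear similitudes $V\to V_a$. It is an $\sH$-torsor and $a\in\sQ(\af)$. Two real skew-Hermitian $B$-modules with polarized complex structures are isomorphic if they are isomorphic as $B\otimes\CC$-modules \cite[Lemma 4.2]{Ko92}. This gives $s\in\sQ(\R)$ with $s^{-1}hs\in\sY$. By Lemmas \ref{Lem:Closed} and \ref{Lem:Recognition} it remains to show that $\sQ$ is trivial, which is clear under (a).

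Under (b), the torsor $\sQ\times^{\sH}\sT$ is the one attached in the same way to the factor $x_0$ of $x$ cut out by $B_0$. Since $\sH$ and $\sH'$ induce the same Shimura datum on $\sT$, the point $x_0$ lies in $\Igs(\sT)$. Its lift thus lies in $\Sh(\sT)$, and $\sQ\times^{\sH}\sT$ is trivial by Lemma \ref{Lem:Recognition}. Hence $\sQ$ is trivial.
\end{proof}

\subsection{The unramified case}

\begin{Prop}\label{Prop:Unramified}
Suppose that $\Sha^1(\Q,\sH)=0$, that $\sP_{\qp}$ is trivial, and that $H$ and $H'$ have adapted reductive models. If Conjecture \ref{Conj:XZ} holds, then $\cI=\cI'$.
\end{Prop}

\begin{proof}
Let $x$ be a point of $\cI$. By \cite{Fargues} its bundle is isomorphic to $\cE_b$ for some $b$, and the class of $b$ lies in $B(H,-\mu)\cap B(H',-\mu')$. By (F5), the point $x$ comes from some $y\in\mathscr S(\cO_C)$ with constant isocrystal $b$.

Every class in $B(H',-\mu')$ is the isocrystal of an $\overline{\mathbb F}_p$-point of $\Sht_{\mathcal H',\mu'}$, by the nonemptiness of affine Deligne--Lusztig varieties \cite{Wintenberger}. Together with $y$, such a point gives an $\cO_C$-point of $\mathscr S\times_{\Isoc_H}\Sht_{\mathcal H',\mu'}$. The conjecture turns it into a triple $(y,y',f)$.

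Let $x'$ be the point of $\cI'$ defined by $y'$. The reduction of $f$ modulo $\varpi$ respects the level structures, and the isomorphism $\mathbb L_y\simeq\mathbb L_{y'}$ gives an isomorphism of $H$-bundles inducing $\cE(f)$. So $x=x'$ in $\cM$.
\end{proof}

\subsection{Descent along a totally real field}\label{Sub:TotallyReal}
Let $\nu\colon\sH\to\gm$ be the multiplier, and assume that its kernel is connected. Let $F_1$ be a totally real field, let $K_0$ be an imaginary quadratic field in which $p$ splits, and put $K=F_1K_0$. Define
\[
V_1=V\otimes_\Q K,\qquad\psi_1=\psi\otimes\operatorname{Tr}_{K/\Q}(x\bar y),\qquad
\sH_1=\{g\in\Res_{F_1/\Q}\sH_{F_1}:\nu(g)\in\gm\}.
\]
Then $\sH_1$ is connected. Both $\sH_1$ and $\sS$ are subgroups of $\sS_1=\GSp(V_1,\psi_1)$, and their intersection is $\sH$. Pushing out along $\sH\to\sH_1$ gives a datum $(\sH_1,\sY_1)$ of Hodge type with a Hodge twist, and hence subsheaves $\cI_1,\cI_1'\subset\cM_1$.

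\subsubsection{}\label{subsub:Adapted}
The field $K_0$ serves only to make every reductive model $\mathcal H_1$ of $H_1$ adapted. Indeed, $V_1\otimes\qp$ is the sum of two $H_1$-stable Lagrangians. A stable lattice in the first and its dual in the second sum to a self-dual stable lattice. Its stabilizer is bounded and contains the maximal bounded subgroup $\mathcal H_1(\breve{\mathbb Z}_p)$, so the two are equal. The same applies to $H_1'$.

\begin{Prop}\label{Prop:TotallyReal}
If $\Sha^1(\Q,\sH)=0$ and $\cI_1=\cI_1'$, then $\cI=\cI'$.
\end{Prop}

\begin{proof}
Let $x$ be a point of $\cI'$, and write a $\mu$-lift of $x$ as $[h,a]\in\Sh(\sS)(\CC)$. By (F2) the image of $x$ in $\cM_1$ lies in $\cI_1'=\cI_1$. So the image of $[h,a]$ in $\Sh(\sS_1)$ lies in $\Sh(\sH_1)$, and there is $\gamma\in\sS_1(\Q)$ with
\[
\gamma^{-1}a\in\sH_1(\af),\qquad\gamma^{-1}h\gamma\in\sY_1.
\]
The first condition shows that $\gamma\in\sS(F_1)$, and that $\sQ=\sS\cap\gamma\sH_1$ is an $\sH$-torsor with $a\in\sQ(\af)$.

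An embedding $\sigma\colon F_1\to\R$ gives a projection $(\Res_{F_1/\Q}\sS_{F_1})_\R\to\sS_\R$. This projection is the identity on $\sS_\R$, and it maps $\sH_{1,\R}$ to $\sH_\R$ and $\sY_1$ to $\sY$. For $s=\sigma(\gamma)$ we therefore have $\sQ_\R=s\sH_\R$ and $s^{-1}hs\in\sY$. Lemmas \ref{Lem:Closed} and \ref{Lem:Recognition} show that $x$ lies in $\cI$.
\end{proof}

\section{Igusa stacks of abelian type}
In this section we deduce exotic isomorphisms for certain data of abelian type from the equality $\cI=\cI'$. We keep the notation of Section \ref{Sub:Ambient}.

\subsection{The statement}
Let $\sH\subset\tH\subset\GL(V)$ be a connected reductive group with the same derived group as $\sH$. Let $\pi\colon\tH\to\sG$ be a surjection whose kernel is a central induced torus, so that $\tH(\Q)\to\sG(\Q)$ is surjective. Let $\sX$ be the $\sG(\R)$-conjugacy class containing $\pi(\sY)$, and assume that $(\sG,\sX)$ satisfies SV5. Twisting by $\sP$ gives a surjection $\tH'\to\sG'$ with the same kernel, and a twist $(\pi_*\sP,\sX')$ of $(\sG,\sX)$. Write $U_G\subset\Bun_G$ for the open substack attached to this twist.

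\begin{Prop}\label{Prop:Abelian}
If $\cI=\cI'$, then the twist $(\pi_*\sP,\sX')$ admits an exotic isomorphism.
\end{Prop}

By (F2) there is a map $q\colon\cI\to\Igs(\sG,\sX)_{U_G}$. Put $D=\cI\times\underline{\sG(\afp)}$ and define
\[
\rho\colon D\to\Igs(\sG,\sX)_{U_G},\qquad(x,g)\mapsto q(x)g.
\]
We will show that $\rho$ is surjective and describe its fibers.

\subsection{The generic fiber}

\begin{Lem}\label{Lem:Surjective}
The map $\rho$ is a v-cover.
\end{Lem}

\begin{proof}
Let $\sX^+$ be the image of a component of $\sY$, and let $\sG(\Q)_+$ be its stabilizer. Real approximation gives $\sX=\sG(\Q)\sX^+$. Finiteness of class numbers gives $\sG(\af)=\sG(\Q)_+\Omega$ for a compact set $\Omega$. So the map $\Sh(\sH)\times\Omega\to\Sh(\sG)$, $(z,g)\mapsto\pi(z)g$, is surjective on complex points. Since $\Sh(\sH)\to\Sh(\sG)$ is a limit of finite maps, Section \ref{subsub:Lefschetz} gives surjectivity over every $C^\sharp$.

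By (F3) the map $\Sh^\circ(\sH)\times\underline\Omega\to\Sh^\circ(\sG)$ is then quasicompact and surjective on topological spaces, hence a v-cover. By (F1) it follows that $\Igs(\sH,\sY)\times\underline{\sG(\afp)}\to\Igs(\sG,\sX)$ is a v-cover. Finally, the preimage of $U_G$ in $\Bun_{H,-\mu}$ is $U$. Indeed, the condition on Kottwitz invariants holds by (T3) for $\sH$, and the remaining inequality of Newton points can be tested in the adjoint group.
\end{proof}

\begin{Lem}\label{Lem:Complex}
Let $z_1,z_2\in\Sh(\sH)(\CC)$ correspond to $(\tilde A_i,\tilde\eta_i)$, and let $g\in\sG(\af)$. Then $\pi(z_1)=\pi(z_2)g$ if and only if there is a quasi-isogeny $\tilde f\colon\tilde A_1\dashrightarrow\tilde A_2$ such that $\tilde\eta_2^{-1}\tilde f\tilde\eta_1$ lies in $\tH(\af)$ and maps to $g$.
\end{Lem}

\begin{proof}
Write $z_i=[h_i,a_i]$. A quasi-isogeny as in the statement is an element $\gamma\in\tH(\Q)$ with
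\[
\gamma h_1\gamma^{-1}=h_2,\qquad\pi(\gamma a_1)=\pi(a_2)g.
\]
Such an element gives $\pi(z_1)=\pi(z_2)g$. Conversely, this equality is witnessed by an element of $\sG(\Q)$, which we lift to $\gamma\in\tH(\Q)$. The homomorphisms $\gamma h_1\gamma^{-1}$ and $h_2$ agree in $\tH^{\mathrm{ad}}$ and in $\tH^{\mathrm{ab}}$, so they are equal.
\end{proof}

\subsection{The equivalence relation}
By (F1), the fiber product $R=D\times_{\Igs(\sG,\sX)}D$ is a closed subsheaf of $D\times_{\Bun_G}D$. A point of the latter consists of points $x_i=(A_i,\eta_i,\cE_i)$ of $\cI$ and elements $g_i\in\sG(\afp)$, for $i=1,2$, together with an isomorphism $\alpha\colon\pi_*\cE_1\simeq\pi_*\cE_2$.

\begin{Lem}\label{Lem:Relation}
Such a point lies in $R$ if and only if there is a quasi-isogeny $f\colon A_1\dashrightarrow A_2$ with the following properties.
\begin{enumerate}[(i)]
\item The element $\eta_2^{-1}f\eta_1$ lies in $\tH(\afp)$ and maps to $g_2g_1^{-1}$.
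\item The map $\cE(f)$ comes from an isomorphism $\cE_1\times^H\widetilde H\simeq\cE_2\times^H\widetilde H$ that induces $\alpha$.
\end{enumerate}
\end{Lem}

\begin{proof}
We first choose compatible lifts. Let $t_1$ be a point of $\Gr_{H,-\mu}$ above $\cE_1$. The modifications of a bundle at $\infty$ of a fixed minuscule type form a flag variety, which is the same for $H$, $\widetilde H$ and $G$. So the modification $\alpha t_1$ of $\pi_*\cE_2$ comes from a unique modification $\mathcal F\dashrightarrow\cE_2$ of type $-\mu$. The bundle $\mathcal F$ is basic, because $\pi_*\mathcal F$ is trivial. Its Kottwitz invariant is $\kappa(\cE_2)-\kappa(\cE_1)=0$. Hence $\mathcal F$ is trivial by the classification of bundles \cite{Fargues}.

A trivialization of $\mathcal F$ gives a point $t_2$ above $\cE_2$, with the same untilt as $t_1$, such that
\[
\alpha t_1=t_2g_p\qquad\text{for some }g_p\in G(\qp).
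\]
Let $z_i=(x_i,t_i)\in\Sh^\circ(\sH)$. By (F1) and (F2), the isomorphism $\alpha$ comes from an isomorphism $q(x_1)g_1\simeq q(x_2)g_2$ if and only if $\pi(z_1)g_1=\pi(z_2)g_2g_p$. By Lemma \ref{Lem:Complex}, this holds if and only if there is a quasi-isogeny $\tilde f$ between the lifts such that $\tilde\eta_2^{-1}\tilde f\tilde\eta_1$ lies in $\tH(\af)$ and maps to $g_2g_1^{-1}g_p$.

Given $\tilde f$, its reduction $f$ satisfies (i). Away from $\infty$ we have $\cE(f)=t_2\tilde g_pt_1^{-1}$, with $\tilde g_p\in\widetilde H(\qp)$ lifting $g_p$. So (ii) holds away from $\infty$. Since $\widetilde H$ is closed in $\GL(V)$, it holds on all of $X_C$.

Conversely, let $f$ satisfy (i) and (ii). Then $\cE(f)t_1$ and $t_2$ define the same modification of $\cE_2\times^H\widetilde H$, since they do so after pushout to $G$. Thus $t_2^{-1}\cE(f)t_1$ is an automorphism of the trivial $\widetilde H$-bundle, that is, an element of $\widetilde H(\qp)$, and it maps to $g_p$. By Lemma \ref{Lem:Lifting}, the quasi-isogeny $f$ lifts to the required $\tilde f$.
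\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Abelian}]
Since $\cI=\cI'$, we also have a map $\rho'\colon D\to\Igs(\sG',\sX')_{U_G}$, with closed equivalence relation $R'\subset D\times_{\Bun_G}D$. Conditions (i) and (ii) do not change under twisting by $\sP$. By Lemma \ref{Lem:Relation} the relations $R$ and $R'$ have the same points, so they are equal.

The source and targets of $\rho$ and $\rho'$ are $0$-truncated over $U_G$, so we may regard them as sheaves of sets on perfectoid spaces over $U_G$. By Lemma \ref{Lem:Surjective}, both targets are the quotient $D/R$. The resulting isomorphism is equivariant because $\rho$ and $\rho'$ are.
\end{proof}

\section{Examples}
In this section we apply the preceding results to the groups of Theorem \ref{Thm:Main}. For a CM field $L$ with totally real subfield $F$, we use the tori
\[
\sT=\{z\in\Res_{L/\Q}\gm:z\bar z\in\gm\},\qquad\sZ=\{z\in\sT:z\bar z=1\}.
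\]
By the Hasse norm theorem, $\sZ$ satisfies the Hasse principle over every number field.

\subsection{Types \texorpdfstring{$B$ and $C$}{B and C}}\label{Sub:BC}
Let $\sG=\Res_{F/\Q}\sJ$ be as in case (BC), and fix a twist with Hodge cocharacter $\mu'$. The two types share the following properties. The center of $\sJ^{\mathrm{sc}}$ is $\mu_2$. Geometrically, $\sJ$ has a unique nontrivial class $\omega$ of minuscule cocharacters. The spin representation in type $B$, and the standard representation in type $C$, is faithful on $\sJ^{\mathrm{sc}}$, and $\omega$ has weights $\pm\frac12$ on it. Some multiple $W$ of this representation is defined over $F$.

\subsubsection{}
Choose a CM quadratic extension $L$ of $F$ in which all primes above $p$ are inert. Put $V=W\otimes_FL$, regarded as a $\Q$-vector space, and define subgroups of $\GL(V)$ by
\[
\sN=\sG^{\mathrm{sc}}\cdot\sZ\ \subset\ \sH=\sG^{\mathrm{sc}}\cdot\sT\ \subset\ \tH=\sG^{\mathrm{sc}}\cdot\Res_{L/\Q}\gm.
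\]
In each product the two factors meet in $\Res_{F/\Q}\mu_2$. The map $\pi\colon\tH\to\sG$ has kernel $\Res_{L/\Q}\gm$. The map $z\mapsto(z\bar z,z/\bar z)$ on $\sT$ induces an isomorphism $\sH^{\mathrm{ab}}\simeq\gm\times\sZ$. Let $\nu$ be its first coordinate. Then $\sN=\ker\nu$ and $\sN^{\mathrm{ab}}\simeq\sZ$, and we have $\Sha^1(\Q,\sH)=0$.

\subsubsection{}
Every minuscule cocharacter of $\sG$ lifts to a cocharacter of $\sH$ with weights $0$ and $1$ on $V$ and with degree $1$ under $\nu$. To see this, note that $V_\sigma=W_\sigma\oplus W_\sigma$ for each embedding $\sigma$ of $F$, and that $\sT$ acts on this sum by two scalars. Take $(\omega;\frac12,\frac12)$ if the $\sigma$-component of the cocharacter is $\omega$, and $(0;1,0)$ if it is trivial. The resulting fractional cocharacter has integral weights on a faithful representation, so it is a cocharacter.

\begin{proof}[Proof of Theorem \ref{Thm:Main} in case \textup{(BC)}]
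Let $h\in\sX$. The lift of $\mu_h$ lies in the preimage of a real maximal torus containing $h$, and so it defines a lift $h_{\sH}\colon\mathbb S\to\sH_\R$. This gives $V$ a Hodge structure of type $\{(-1,0),(0,-1)\}$. Since $(\sT/\gm)(\R)$ is compact, conjugation by $h_{\sH}(i)$ is a Cartan involution of $\sH/\gm$. By \cite[Proposition 2.3.2]{DeligneCorvallis}, these two properties give a form $\psi$ for which $\sH\subset\GSp(V,\psi)$ is a Hodge embedding of the conjugacy class $\sY$ of $h_{\sH}$. The multiplier of $\psi$ is $\nu$, the only rational character that equals $t^2$ on scalars.

The torus $\sZ$ is anisotropic over $\R$ and over $\qp$, so $\pi_1(\sN)_{\Gamma_p}$ is finite. Lemma \ref{Lem:Twists}(2), applied to the lift of $\mu'$, gives a Hodge twist $(\sP,\sY')$ of $(\sH,\sY)$ induced from an $\sN$-torsor. Its pushout to $\sG$ is the given twist, by Lemma \ref{Lem:Twists}(1).

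The hypothesis on $G$ implies that $p$ is unramified in $F$, and hence in $L$. So $H$ splits over a finite unramified extension $E$ of $\qp$. By Steinberg's theorem we may enlarge $E$, keeping it unramified, so that it also trivializes the $\sN$-torsor. Choose a totally real field $F_1$ with $F_1\otimes\qp=E$, and form $\sH_1$ as in Section \ref{Sub:TotallyReal}.

The group $H_1$ is unramified. The pushout of $\sP$ to $\sH_1$ is trivial at $p$, since $\sN\to\sH_1$ factors through $\Res_{F_1/\Q}\sN_{F_1}$. Hence $H_1$ and $H_1'$ have adapted reductive models, by Section \ref{subsub:Adapted}. The derived group of $\sH_1$ is simply connected and $\sH_1^{\mathrm{ab}}=\gm\times\Res_{F_1/\Q}\sZ_{F_1}$, so $\Sha^1(\Q,\sH_1)=0$.

Proposition \ref{Prop:Unramified} now gives $\cI_1=\cI_1'$. Proposition \ref{Prop:TotallyReal} gives $\cI=\cI'$, and Proposition \ref{Prop:Abelian} gives the exotic isomorphism.
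\end{proof}

\subsection{Type \texorpdfstring{$A$}{A}}
Let $B$ be a simple algebra with center a CM field $L$ and a positive involution. Let $\sG$ be the similitude group of a skew-Hermitian $B$-module $(V,\psi)$, with multiplier $\nu$, and put $\sG^1=\ker\nu$. Each embedding $\tau\colon L\to\CC$ gives a projection $\sG_\CC\to\GL_n$. In case (A) the integer $n$ is even, and $\Sha^1(\Q,\sG)=0$ by \cite[\S7]{Ko92}.

If $\sX$ and $\sX'$ are the PEL data of $V$ and $V'$, then the theorem is Proposition \ref{Prop:PEL}(a). This is the situation considered in \cite[\S7.2]{vHS}. The wording of Conjecture \ref{Conj:Main} also allows $\sX'$ to differ from a PEL datum by a central cocharacter. The rest of this section deals with those twists.

\subsubsection{}
Call $(\sG,\sX)$ \emph{unitary} if $\sX$ gives $V$ a Hodge structure of weight $-1$, of any type, polarized by $\pm\psi$. Twists of unitary data are unitary by Lemma \ref{Lem:Real}(2).

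We regard $X_*(\sZ)$ as the group of integer vectors $(\delta_\tau)$ with $\delta_{\bar\tau}=-\delta_\tau$, and we regard CM types as cocharacters of $\sT$. A \emph{shift} of $\mu$ is an element $\delta\in X_*(\sZ)$ such that $\mu-\delta$ has weights $0$ and $1$ on $V$. Shifts exist, because the components $\mu_\tau$ are minuscule and the weights of $\mu_{\bar\tau}$ are obtained from those of $\mu_\tau$ by $a\mapsto1-a$.

For a place $v\mid p$ of $L$, let $\Sigma_v$ be the set of embeddings that induce $v$, and write $|\delta|_v=\sum_{\tau\in\Sigma_v}\delta_\tau$. Let $\deg_v\mu$ be the sum of all weights of the $\mu_\tau$ with $\tau\in\Sigma_v$. The characters $\prod_{\tau\in\Sigma_v}\det_\tau$ span the $\qp$-rational characters of $\sG^1$ up to finite index. So $\mu'-\mu$ is torsion in $\pi_1(\sG^1)_{\Gamma_p}$ if and only if $\deg_v\mu=\deg_v\mu'$ for all $v$. These equalities hold for every twist, by (T3).

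\begin{Lem}\label{Lem:Shift}
Let $(\sP,\sX')$ be a twist of a unitary datum $(\sG,\sX)$. If $\mu$ and $\mu'$ have shifts $\delta$ and $\delta'$ with $|\delta|_v=|\delta'|_v$ for all $v\mid p$, then there is an exotic isomorphism.
\end{Lem}

\begin{proof}
There are CM types $\Phi_i,\Phi_i'$ for $1\le i\le2k$, with $|\Phi_i|_v=|\Phi_i'|_v$ for all $v$, such that
\[
\delta=\sum_{i=1}^k(\Phi_i-\Phi_{k+i}),\qquad\delta'=\sum_{i=1}^k(\Phi'_i-\Phi'_{k+i}).
\]
Indeed, $(\delta,\delta')$ is a sum of pairs $(\epsilon,\epsilon)$ and $(0,\epsilon)$, where $\epsilon\in X_*(\sZ)$ has entries in $\{0,\pm1\}$ and, in the second case, $|\epsilon|_v=0$ for all $v$. Each such $\epsilon$ is a difference $\Phi-\Psi$ of CM types, and in the second case we write $0=\Psi-\Psi$. Choose one more CM type $\Phi_0=\Phi_0'$. As in \cite{RSZ}, this extra factor will split off the multiplier.

Let $\tH=\sG\times(\Res_{L/\Q}\gm)^{2k+1}$, with first projection $\pi$. Let $(g,t_0,\dots,t_{2k})$ act on $V\oplus L^{2k+1}$ by
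\[
\Bigl(g\prod_{i=1}^kt_{k+i}t_i^{-1},\ t_0,\dots,t_{2k}\Bigr).
\]
Let $\sH\subset\tH$ be the subgroup on which $t_i\bar t_i=\nu(g)$ for all $i$, with the datum $\sY$ given by $h\in\sX$ and the $\Phi_i$. Its Hodge cocharacter acts on $V$ by $\mu-\delta$. The Weil operator on $V$ changes by $\delta(-1)$, which is a sign at each real place of $F$. So the new Hodge structure is polarized by $\psi(a\,\cdot,\cdot)$ for some $a\in F^\times$. Add Riemann forms for the $\Phi_i$ on the copies of $L$. Then $(\sH,\sY)$ is the PEL datum of a module over $B\times L^{2k+1}$.

We have $\sH\simeq\sT\times\sN$, where $\sT$ acts by scalars and $\sN=\ker t_0=\sG^1\times\sZ^{2k}$. Since $\sN^{\mathrm{ab}}\simeq\sZ^{2k+1}$, we have $\Sha^1(\Q,\sN)=0$. Lemma \ref{Lem:Twists}(2) gives a twist of $(\sH,\sY)$, induced from $\sN$, with Hodge cocharacter $(\mu',\Phi_0',\dots,\Phi_{2k}')$. It is a Hodge twist, and its pushout to $\sG$ is $(\sP,\sX')$ by Lemma \ref{Lem:Twists}(1). We conclude by Propositions \ref{Prop:PEL}(b) and \ref{Prop:Abelian}.
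\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main} in case \textup{(A)}]
We apply Lemma \ref{Lem:Shift} twice, through an intermediate datum. Choose shifts $\delta,\delta'$ of $\mu,\mu'$ that minimize $\sum_v\bigl||\delta|_v-|\delta'|_v\bigr|$. We define a minuscule class $\mu''$, of degree $1$ under $\nu$, by giving its components. On $\Sigma_v$ with $|\delta|_v=|\delta'|_v$, take those of $\mu$. The other places come in pairs $v\neq\bar v$, and it suffices to treat the member with
\[
e:=|\delta|_v<e':=|\delta'|_v.
\]

Put $d=\#\Sigma_v$ and $s=\deg_v\mu=\deg_v\mu'$. Then $ne'\le s\le n(e+d)$. If $s=n(e+d)$, every $\mu_\tau$ with $\tau\in\Sigma_v$ is the scalar $\delta_\tau+1$, and we could raise one $\delta_\tau$, against minimality. If $s=ne'$, we could likewise lower one $\delta'_\tau$. So both inequalities are strict, and $r=e+d-e'$ satisfies $0<r<d$.

Write $s-ne'=a_1+\dots+a_r$ with integers $a_i\in[0,n]$ that differ by at most $1$. On $\Sigma_v$, let $\mu''$ have the components
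\[
(1^{a_1},0^{n-a_1}),\ \dots,\ (1^{a_r},0^{n-a_r}),
\]
followed by $d-r$ scalar cocharacters with sum $e'$. The first $r$ components are not all central, since $0<\sum a_i<nr$ and $n\ge2$. Each scalar $c$ admits both $c$ and $c-1$ as a shift. So on $\Sigma_v$ the class $\mu''$ has a shift with sum $e'$, and also one with sum $e'-(d-r)=e$.

We have $\deg_v\mu''=s$. By Lemma \ref{Lem:Twists}(2) with $\sN=\sG^1$, there is a twist $(\sP'',\sX'')$ of $(\sG,\sX)$ with Hodge cocharacter $\mu''$. We claim that $U\subset\Bun_{G'',-\mu''}$. Only the inequality of Newton points at the places $v$ above has to be checked. Using dominant representatives, we have
\[
\sum_{\tau\in\Sigma_v}\mu''_\tau=(e+d,\dots,e+d,\ *\ ,e',\dots,e'),
\]
with one intermediate entry. This vector dominates every decreasing real vector with sum $s$ and entries in $[e',e+d]$. The entries of $\sum\mu_\tau$ are at most $e+d$, and those of $\sum\mu'_\tau$ are at least $e'$. So every vector dominated by both of these sums is dominated by $\sum\mu''_\tau$, and the claim follows.

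The $\sG''$-torsor $\operatorname{Isom}_{\sG}(\sP'',\sP)$ therefore makes $(\sG',\sX')$ a twist of $(\sG'',\sX'')$. Lemma \ref{Lem:Shift} applies to the pair $(\mu,\mu'')$ and to the pair $(\mu'',\mu')$. Restricting the two exotic isomorphisms to $U$ and composing them proves the theorem.
\end{proof}

\end{document}
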